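\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\Dom}{\mathop{\mathrm{Dom}}\nolimits}
\newcommand{\dist}{\mathop{\mathrm{dist}}\nolimits}
\newcommand{\Hi}{\langle\mathsf{H}\mathrm{1}\rangle}
\newcommand{\Hii}{\langle\mathsf{H}\mathrm{2}\rangle}
\newcommand{\Hiii}{\langle\mathsf{H}\mathrm{3}\rangle}
\newcommand{\Hiv}{\langle\mathsf{H}\mathrm{4}'\rangle}
\newenvironment{Assumption}[1]
{\begin{description}\item[$#1$]\quad}
{\end{description}}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\textbf{Bound States in Quantum Strips on Surfaces:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A theorem of Krej\v{c}i\v{r}\'{\i}k states that the Dirichlet Laplacian
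in a curved, asymptotically straight strip on a surface has an eigenvalue
below its essential spectrum if a weighted integral of the Gauss curvature
is non-negative. We prove it as a rigidity statement: if there is no
spectrum below the first transverse energy, then the Schwarz inequality
forces the metric to be that of a straight strip. No deformed trial
function is constructed and no cases are distinguished. The discreteness
of the spectrum below that energy follows directly from Rellich's theorem,
without bracketing. Only the negative part of the curvature has to be
integrable.
\end{abstract}

\section{Introduction}
A quantum particle confined to an infinite strip can be trapped by
geometry alone. For thin bent strips in the plane this was proved by
P.~Exner and P.~\v{S}eba, \cite{ES}. The restriction on the width was
removed by J.~Goldstone and R.~L.~Jaffe, \cite{GJ}, whose method has
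become the standard one; see also~\cite{DE,RB}. One cuts off the lowest
transverse mode far away, and then designs a local deformation which
lowers its energy.

D.~Krej\v{c}i\v{r}\'{\i}k extended the result to strips of half-width~$a$
on a Riemannian surface, \cite{K}. His main result, \cite[Cor.~1]{K},
gives an isolated eigenvalue below $\kappa_1^2:=\pi^2/(2a)^2$ whenever
the strip is straight at infinity, is not straight everywhere, and has
non-negative Gauss curvature~$K$ in an integral sense. The proof treats
three cases. If the curvature integral is positive, the cut-off mode
suffices. If it vanishes but $K\not\equiv0$, a deformation is added.
If $K\equiv0$, another deformation is used, together with an explicit
formula for the metric. The essential spectrum is estimated by Neumann
bracketing and the minimax principle. The purpose of this note is to
obtain the whole result without any of these constructions.

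\medskip

The note is organised as follows. The setting of~\cite{K} is recalled
in Section~\ref{Sec.Prel}, and Section~\ref{Sec.Motivation} explains the
idea. In Section~\ref{Sec.Ess} we observe that states of low energy keep
a fixed fraction of their mass in a bounded rectangle, so that they form
a space of finite dimension (Theorem~\ref{Thm.Ess}). In
Section~\ref{Sec.Disc} we show that, under the curvature condition, only
the straight strip has no spectrum below~$\kappa_1^2$
(Theorem~\ref{Thm.Rigid}). These two short proofs give the main result,
Corollary~\ref{Cor.Main}. They use integration by parts, Fatou's lemma,
the Schwarz and one-dimensional Poincar\'e inequalities, the spectral
theorem and Rellich's theorem for a rectangle. The version for $K\geq0$
is derived in Section~\ref{Sec.Positive}, and Section~\ref{Sec.End}
records a by-product.

Strips on surfaces were studied further in~\cite{K2,KoK,KZ}. The later
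arguments closest to ours that we know concern planar strips, \cite{KK},
Euclidean tubes, \cite{CDFK}, and layers, \cite{LR}. In each of them
the spectrum below the threshold is produced by a trial function of the
Goldstone--Jaffe type. We borrow instead a principle from criticality
theory: the limit of a null sequence of a non-negative form solves the
associated equation; see Y.~Pinchover and K.~Tintarev, \cite{PT},
and~\cite{P}. No result of that theory is needed, since in our situation
the principle takes one line, namely~(\ref{Schwarz}) below.

\section{Preliminaries}\label{Sec.Prel}

\subsection{Definitions and Fermi Coordinates}
Let~$\mathcal{A}$ be a complete non-compact Riemannian surface of
class~$C^2$ with continuous Gauss curvature~$K$. Consider a simple
infinite $C^2$~curve~$\Sigma$ in~$\mathcal{A}$, with arc-length
parameterisation $p:\Real\to\mathcal{A}$, unit normal~$N$ and geodesic
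curvature~$k$. Given $a>0$, put
$$
  I:=(-a,a), \qquad \Omega_0:=\Real\times I, \qquad
  \Omega:=\{x\in\mathcal{A} \,|\, \dist(x,\Sigma)<a\}.
$$
The basic hypothesis is that the strip~$\Omega$ has global Fermi
coordinates:
\begin{Assumption}{\Hi}
  $(s,u)\mapsto\exp_{p(s)}(u\,N(s))$ is a diffeomorphism
  of~$\Omega_0$ onto~$\Omega$.
\end{Assumption}
It is classical, \cite{Gray,Hartman}, that the metric then reads
$f(s,u)^2\,ds^2+du^2$, where $f>0$ solves the Jacobi equation
\begin{equation}\label{Jacobi}
  f_{,uu}+Kf=0, \qquad f(\cdot,0)=1, \qquad f_{,u}(\cdot,0)=k.
\end{equation}
Here~$K$ is viewed as a function of~$(s,u)$ and a comma marks a partial
derivative. The functions $f$, $f_{,u}$, $f_{,uu}$ are continuous, up to
$u=\pm a$ because~$\mathcal{A}$ is complete. We never differentiate~$f$
in~$s$. Following~\cite{K}, we call the strip \emph{geodesic} if
$k\equiv0$ and $K\equiv0$ on~$\Omega_0$, that is, if $f\equiv1$.

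Integrals are taken with respect to $ds\,du$ and over~$\Omega_0$,
unless indicated otherwise.

\subsection{Hamiltonian}
We also assume
\begin{Assumption}{\Hii}
  $c_-\leq f\leq c_+$ on~$\Omega_0$ for some constants $c_\pm>0$.
\end{Assumption}
The Dirichlet Laplacian~$H$ of the strip is the non-negative self-adjoint
operator on $\Hilbert:=L^2(\Omega_0,f\,ds\,du)$ defined by the closed form
\begin{equation}\label{form}
  Q[\psi]:=\int\left(f^{-1}|\psi_{,s}|^2+f\,|\psi_{,u}|^2\right),
  \qquad \Dom Q:=W_0^{1,2}(\Omega_0).
\end{equation}
By~$\Hii$, the norm of~$\Hilbert$ and the form norm are equivalent to
the usual norms of $L^2(\Omega_0)$ and $W^{1,2}(\Omega_0)$, respectively.

The lowest Dirichlet eigenvalue of~$I$ is~$\kappa_1^2$, where
$\kappa_1:=\pi/(2a)$, and its normalised eigenfunction is
$\chi(u):=a^{-1/2}\cos\kappa_1u$. In particular,
\begin{equation}\label{Poincare}
  \int_I|g'|^2\,du\geq\kappa_1^2\int_I|g|^2\,du
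  \qquad\textrm{for all } g\in W_0^{1,2}(I).
\end{equation}

\section{Motivation}\label{Sec.Motivation}
This section is informal and is not used in the proofs. Pretend
that~$\chi$, regarded as a function on the strip, is square integrable.
The curvature condition of~\cite{K} says that its Rayleigh quotient is at
most~$\kappa_1^2$. If there were no spectrum below~$\kappa_1^2$,
then~$\chi$ would be a minimiser, hence an eigenfunction. But
$$
  (-\Delta-\kappa_1^2)\,\chi=-\frac{f_{,u}}{f}\,\chi',
$$
and $f_{,u}/f$ is the curvature of the curves parallel to~$\Sigma$.
All of them would be geodesics, which means that $f\equiv1$.
The two curvatures~$k$ and~$K$ enter here only through~$f_{,u}$,
so there is no reason to treat them separately.

\section{Essential Spectrum}\label{Sec.Ess}
The strip is called \emph{asymptotically geodesic} if
\begin{Assumption}{\Hiii}
  $\sup_{u\in I}|f(s,u)-1|\to0$ as $|s|\to\infty$.
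\end{Assumption}

\begin{Theorem}\label{Thm.Ess}
Under~$\Hi$, $\Hii$ and~$\Hiii$, the spectral subspace~$E$ of~$H$
for an interval $[0,\lambda]$ has finite dimension whenever
$0\leq\lambda<\kappa_1^2$. In other words,
$\inf\sigma_\mathrm{ess}(H)\geq\kappa_1^2$.
\end{Theorem}
\begin{proof}
Take $\delta>0$ so small that
$\mu:=\kappa_1^2\,(1-\delta)/(1+\delta)>\lambda$, and~$R$ so large that
$|f-1|\leq\delta$ for $|s|\geq R$. For $\psi\in E$, the spectral theorem
and~(\ref{Poincare}) give
$$
  \lambda\,\|\psi\|_\Hilbert^2 \;\geq\; Q[\psi]
  \;\geq\; (1-\delta)\int_{|s|\geq R}|\psi_{,u}|^2
  \;\geq\; \mu\int_{|s|\geq R}|\psi|^2f,
$$
and therefore
\begin{equation}\label{mass}
  \int_{|s|<R}|\psi|^2f\;\geq\;(1-\lambda/\mu)\,\|\psi\|_\Hilbert^2.
\end{equation}
An infinite orthonormal sequence in~$E$ would be bounded in
$W^{1,2}(\Omega_0)$. By Rellich's theorem, a subsequence would converge
in $L^2((-R,R)\times I)$. By~(\ref{mass}), applied to differences, it
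would be a Cauchy sequence in~$\Hilbert$, contrary to orthonormality.
\end{proof}

\begin{Remark}
The statement and the use of~(\ref{Poincare}) at infinity are those
of~\cite[Thm.~1]{K}. The last step is the familiar fact that a compact
map can be bounded from below only on a space of finite dimension.
Working in~$E$ makes it unnecessary to decouple the operator, as
in~\cite{K,KK}, or to quote a formula of Persson's type, \cite{Persson},
as in~\cite{LR}.
\end{Remark}

\section{Discrete Spectrum}\label{Sec.Disc}
In~\cite{K} the curvature~$K$ is assumed to be integrable over the strip.
We need only
\begin{Assumption}{\Hiv}
  $\int K_-\,f<\infty$, where $K_-:=\max\{-K,0\}$.
\end{Assumption}
The curvature condition of~\cite{K}, in which the value~$+\infty$ is now
allowed, is
\begin{equation}\label{condition}
  \int K\chi^2f\;\geq\;0.
\end{equation}

\begin{Theorem}\label{Thm.Rigid}
Let~$\Hi$, $\Hii$, $\Hiv$ and~\emph{(\ref{condition})} hold.
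If $\inf\sigma(H)\geq\kappa_1^2$, then the strip is geodesic.
\end{Theorem}
\begin{proof}
We work with real functions. By hypothesis, the symmetric form
$$
  \tilde{Q}(\phi,\psi):=\int f^{-1}\phi_{,s}\psi_{,s}
  +\int f\left(\phi_{,u}\psi_{,u}-\kappa_1^2\,\phi\psi\right)
$$
is non-negative on $\Dom Q$, so it obeys the Schwarz inequality.
Since $\chi''=-\kappa_1^2\chi$, for every~$s$ and every
$g\in C^1(\bar{I})$ with $g(\pm a)=0$ we have
\begin{equation}\label{parts}
  \int_I f\,(g'\chi'-\kappa_1^2\,g\chi)\,du
  =\int_I f\,(g\chi')'\,du
  =-\int_I f_{,u}\,\chi' g\,du.
\end{equation}
For $g=\chi$, one more integration by parts and~(\ref{Jacobi}) turn the
last expression into
$\frac12\int_I f_{,uu}\,\chi^2\,du=-\frac12\int_I K\chi^2f\,du$.

Fix $\eta\in C_0^\infty(\Real)$ with $0\leq\eta\leq1$ and $\eta=1$ on
$[-1,1]$. The functions $\psi_n(s,u):=\eta(s/n)\,\chi(u)$ belong to
$\Dom Q$, and the case $g=\chi$ yields
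\begin{equation}\label{null}
  0\;\leq\;\tilde{Q}[\psi_n]\;\leq\;
  \frac{\|\eta'\|_{L^2(\Real)}^2}{c_-\,n}-\frac12\int K\psi_n^2f.
\end{equation}
Fatou's lemma, with the integrable minorant $-K_-\chi^2f$,
and~(\ref{condition}) show that $\liminf_n\int K\psi_n^2f\geq0$.
Hence $\tilde{Q}[\psi_n]\to0$.

Now let $\phi\in C_0^\infty(\Omega_0)$ be arbitrary. For large~$n$ we
have $\psi_n=\chi$ near the support of~$\phi$, so~(\ref{parts}) with
$g=\phi(s,\cdot)$ gives
\begin{equation}\label{Schwarz}
  \left(\int f_{,u}\,\chi'\phi\right)^2
  =\tilde{Q}(\phi,\psi_n)^2
  \;\leq\;\tilde{Q}[\phi]\,\tilde{Q}[\psi_n]
  \xrightarrow[n\to\infty]{}0.
\end{equation}
Thus $f_{,u}\,\chi'\equiv0$. As~$\chi'$ vanishes only at $u=0$
and~$f_{,u}$ is continuous, we get $f_{,u}\equiv0$.
By~(\ref{Jacobi}), $k\equiv0$ and $K\equiv0$.
\end{proof}

\begin{Remark}
The cut-off mode goes back to~\cite{GJ}, and the computation
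behind~(\ref{null}) is the one in~\cite[Sec.~5]{K}. The Schwarz inequality
is the discriminant condition for the polynomial
$\varepsilon\mapsto\tilde{Q}[\psi_n+\varepsilon\phi]$, which also underlies
the Goldstone--Jaffe method; see in particular~\cite[Sec.~3.2]{CDFK}.
The saving comes from using it for all~$\phi$ at once. No deformation has
to be chosen, located or evaluated, and it does not matter whether the
inequality~(\ref{condition}) is strict or whether~$K$ vanishes.
Theorem~\ref{Thm.Rigid} thus replaces~\cite[Thm.~2]{K} and both cases
of~\cite[Thm.~3]{K}.
\end{Remark}

If the strip is not geodesic, Theorem~\ref{Thm.Rigid} provides spectrum
below~$\kappa_1^2$, and Theorem~\ref{Thm.Ess} shows that it is discrete.
This proves the main result of~\cite{K}, with~$\Hiv$ in place of the
integrability of~$K$.

\begin{Corollary}\label{Cor.Main}
Let~$\Hi$, $\Hii$, $\Hiii$, $\Hiv$ and~\emph{(\ref{condition})} hold,
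and let $K\not\equiv0$ or $k\not\equiv0$. Then
$$
  \inf\sigma(H)<\kappa_1^2\leq\inf\sigma_\mathrm{ess}(H).
$$
In particular, $H$ has an isolated eigenvalue of finite multiplicity
below~$\kappa_1^2$.
\end{Corollary}

\section{Non-Negative Curvature}\label{Sec.Positive}
If $K\geq0$, then~$\Hiv$ and~(\ref{condition}) hold automatically, whether
or not~$K$ is integrable, so no further spectral argument is needed.
For completeness we check, as in~\cite[Sec.~6]{K}, that the curvature
bounds of~\cite[Thm.~4]{K} imply~$\Hii$ and~$\Hiii$. The requirement made
there that the strip does not overlap is taken here in the form~$\Hi$.

\begin{Corollary}
Let~$\Hi$ hold for a non-geodesic strip with $K\geq0$, and let
\begin{equation}\label{width}
  b:=a\|k\|_\infty<1, \qquad
  \frac{a^2\|K\|_\infty}{6}+\frac{2}{3-b}<1,
\end{equation}
where $\|K\|_\infty$ is the supremum over~$\Omega_0$.
Then $\inf\sigma(H)<\kappa_1^2$. If moreover~$k(s)$ and
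$\sup_{u\in I}K(s,u)$ tend to zero as $|s|\to\infty$, then all the
conclusions of Corollary~\ref{Cor.Main} hold.
\end{Corollary}
\begin{proof}
By~(\ref{Jacobi}),
$f(s,u)=1+uk(s)-\int_0^u(u-\xi)\,(Kf)(s,\xi)\,d\xi$.
The integral is non-negative, so $f\leq1+uk$. Inserting this bound into
the integral, we find
\begin{equation}\label{bounds}
  0\leq1+uk(s)-f(s,u)
  \leq\tfrac12u^2\left(1+\tfrac13uk(s)\right)\sup_{\xi\in I}K(s,\xi).
\end{equation}
With $m:=\frac12a^2\|K\|_\infty$, the second condition in~(\ref{width})
reads $m(1-b/3)<1-b$. Hence $m<1$, and~(\ref{bounds}) gives
$$
  1+b\;\geq\;f\;\geq\;1-m+uk\,(1-m/3)\;\geq\;1-b-m(1-b/3)\;>\;0.
$$
This is~$\Hii$, so Theorem~\ref{Thm.Rigid} applies. If both curvatures
vanish at infinity, then~(\ref{bounds}) gives~$\Hiii$ as well.
\end{proof}

\section{Concluding Remarks}\label{Sec.End}
The proof of Theorem~\ref{Thm.Rigid} also gives information
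when~(\ref{condition}) fails. Suppose that~$\Hi$ and~$\Hii$ hold,
that~$K$ is integrable, and that $\inf\sigma(H)\geq\kappa_1^2$.
Inserting~(\ref{null}) into the inequality in~(\ref{Schwarz}) and letting
$n\to\infty$, we obtain
$$
  2\left(\int f_{,u}\,\chi'\phi\right)^2
  \;\leq\;-\,\tilde{Q}[\phi]\int K\chi^2f
  \qquad\textrm{for all real } \phi\in C_0^\infty(\Omega_0).
$$
This is a lower bound on the amount of negative curvature needed to keep
a curved strip free of spectrum below~$\kappa_1^2$. It is only a necessary
condition. Sufficient conditions, based on Hardy inequalities, can be
found in~\cite{K2,KoK}.

\end{document}
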